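\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[centering,includehead,width=145mm,height=22cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\calM}{\mathcal M}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}[2]{\calM_0(#1,#2)}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\tmax}{t_{\max}}
\DeclareMathOperator{\BB}{B}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
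\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Integrality and positivity of tropical moduli spaces]{Integrality and positivity of moduli spaces of curves in tropical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gathmann and Ochse glue moduli spaces of rational curves in a smooth tropical hypersurface or curve from rational input weights, subject to a compatibility condition. We determine when these spaces have integer weights and when they have non-negative weights. We allow all smooth tropical varieties $X$, with arbitrary matroids as local models, and first show that the input is then forced by the natural normalization. A prime can occur in a denominator only if it divides the multiplicity with which a curve passes straight through a stratum of $X$. The weights of the local moduli spaces generate the ring $\ZZ$ if no such passage is possible in $X$, and the ring $\QQ$ otherwise. They are all non-negative if and only if $X$ is locally the product of a curve and a vector space.
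\end{abstract}

\maketitle

\section{Introduction}

The virtual fundamental class of a space of stable maps is in general neither integral nor effective: multiple covers produce denominators, and obstructions produce signs. The tropical moduli spaces $\mm{\RR^N}\Sigma$ of rational curves of degree $\Sigma$ in a vector space have neither defect, as all their weights are $1$ \cite{GKM}. This is why the enumerative problems solved with them come out as sums of positive integers over tropical curves.

For a smooth tropical hypersurface or curve $X$, Gathmann and Ochse \cite{GO} build a space $\mm X\Sigma$ from \emph{moduli data}, which are rational weights for the vertices of resolution dimension $0$. Their main theorem \cite[Corollaries 3.17 and 3.18]{GO} states that $\mm X\Sigma$ is a tropical variety of the expected dimension if these data satisfy a condition in resolution dimension $1$. The condition has been verified for lines in surfaces \cite{GO} and for target curves \cite{GMO}. However, what the gluing argument establishes is balancing. A tropical variety in the sense of \cite[Definition 2.2]{GO} must also have \emph{integer} and \emph{non-negative} weights, and the argument does not address either property.

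A second construction is due to Ranganathan and Usatine \cite{RU}. They attach to every matroid fan a balanced fan of the expected dimension, defined by a rational Chern class. For matroids realizable over $\mathbb C$ they prove that it consists of curves in the given fan and encodes the logarithmic Gromov--Witten theory.

In this paper we settle the questions of integrality and positivity for every smooth tropical variety $X$, where smooth means locally isomorphic to the fan of any matroid, realizable or not. We normalize the moduli data in the way suggested by algebraic geometry: trivalent vertices in maximal cells have weight $1$, and so do the vertices of local degree $1$ on cells of codimension $1$. There is then exactly one compatible choice of all other weights (Theorem \ref{thm-exist}). So the cycles $\mm X\Sigma$ are canonical, and so are the \emph{local moduli spaces} $\mm Y\Sigma$ for the stars $Y$ of $X$.

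The notion that governs their arithmetic is that of a \emph{crossing}. This is a point at which an edge of a curve passes straight through a stratum of $X$ without lying in it. Its \emph{multiplicity} is the divisibility of the direction of the edge modulo the stratum. For example, the standard tropical plane in $\RR^3$ contains the ordinary line of direction $e_0+e_1$, which has a crossing at the origin. Our main results are the following.
\begin{enumerate}
\item A prime $p$ can divide the denominator of a weight of $\mm Y\Sigma$ only if some curve of degree $\Sigma$ in $Y$ has a crossing whose multiplicity is divisible by $p$ (Theorem \ref{thm-integral}).
\item If $X$ admits no crossings, then all its local and global moduli spaces have integer weights. Otherwise \emph{every} prime occurs in a denominator of a local moduli space (Theorem \ref{thm-dichotomy}).
\item All local moduli spaces have non-negative weights if and only if $X$ is locally the product of a curve and a vector space. In this case all $\mm X\Sigma$ are tropical varieties (Theorem \ref{thm-positive}).
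\end{enumerate}
For instance, the moduli spaces of the general $r$-dimensional linear space $L^k_r\subset\RR^k$ are all integral if and only if $k\ge 2r$. They are integral for the Fano and the non-Pappus matroid. On the other hand, the space of conics in the tropical plane has a cell of weight $-\frac12$. So in general the conclusion of \cite[Corollary 3.17]{GO} has to be read with signed rational weights. We do not determine the exact powers of the primes that occur in (a).

The proofs are combinatorial, but several of their ideas come from algebraic geometry. Our cycles are top Chern classes modeled on those of \cite{Kon,RU}, and like the latter they start from the tautological quotient class of \cite{BEST}. We neither use nor prove a comparison with the cycles of \cite{RU}. Uniqueness follows the pattern of the reconstruction theorem of \cite{KM} and of the recursion in \cite{Gat}. The proof of (a) imitates Kawasaki's Riemann--Roch formula \cite{Kaw}, which was applied to stable maps in \cite{GT}. For a non-realizable matroid there is no space of maps to which this formula could be applied, so the main point is to show by other means that the correction terms from curves outside $X$ vanish.

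The paper is organized as follows. Section \ref{sec-prelim} fixes notation and recalls the necessary intersection theory. Section \ref{sec-gluing} constructs the moduli spaces. Integrality and positivity are treated in Sections \ref{sec-integral} and \ref{sec-positive}. Appendix \ref{sec-loc} contains a tropical form of torus localization that is used in Sections \ref{sec-gluing} and \ref{sec-integral}.

\section{Preliminaries}\label{sec-prelim}

All cycles have rational weights, and we use the maximum convention \cite{AR}. A cycle is \emph{effective} if its weights are non-negative.

\subsection{Smooth tropical varieties}

\begin{notation}[Matroid fans]\label{not-matroid}
Let $M$ be a matroid on $E$. Let $x_i$ for $i\in E$ be integer linear forms on $\RR^N$ such that the induced map $\ZZ^N\to\ZZ^E/\ZZ(1,\dots,1)$, $v\mapsto\bar v$, is surjective. For $F\subset E$ we denote by $e_F$ the class of minus the indicator vector of $F$. A basis $B$ of $M$ is \emph{minimal} at $x\in\RR^N$ if it minimizes $\sum_{i\in B}x_i$. These bases form a matroid $M_x$. The \emph{matroid fan} $\BB(M)\subset\RR^N$, with all weights $1$, is the set of points $x$ for which $M_x$ has no loops. Equivalently, all sets $\{i:x_i\le c\}$ are flats. Its star at $x$ is $\BB(M_x)$, and its maximal lineality space is given by the condition that $x_i$ is constant on each connected component of $M$ \cite[Lemmas 2.2 and 2.3]{FR}.
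\end{notation}

\begin{definition}[Smooth varieties and crossings]
A fan $Y$ is \emph{smooth} if it is mapped to a matroid fan, respecting the weights, by a lattice isomorphism of the linear spans. We write $L(Y)$ for its maximal lineality space and set $r(Y)=\dim Y-\dim L(Y)$. A tropical variety $X\subset\RR^N$ of positive dimension is \emph{smooth} if its stars $X_x$ at all points are smooth fans. It \emph{admits a crossing} if some star $Y$ contains a line through $0$ that does not lie in $L(Y)$.
\end{definition}

By \cite[Section 3.1]{GS}, products of smooth fans are smooth, and every smooth fan $Y$ is isomorphic to $\BB(M)$ for a simple connected matroid $M$ of rank $r(Y)+1$. In this presentation $L(Y)$ is the kernel of $v\mapsto\bar v$.

\subsection{Tropical intersection theory}

Continuous piecewise polynomials on a fan act on its fan cycles, and this action satisfies the projection formula \cite{Fra,GS}. It is local: the star of $a\cdot Z$ at a point $y$ is the product of the star of $Z$ with the \emph{germ} $a_y$, which is given by the polynomials of $a$ on the cones containing $y$. We write $a\equiv b$ if $a-b$ lies in the ideal generated by the linear forms.

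\begin{remark}\label{rem-facts}
We will use the following known results.
\begin{enumerate}
\item (Duality \cite{AHK}, \cite[Theorem A]{GS}.) Choose a unimodular subdivision of a smooth fan $Y$. Let $y_\rho$ be the piecewise linear function with value $1$ on the generator $u_\rho$ of the ray $\rho$ and $0$ on the other rays. The ring generated over $\ZZ$ by the $y_\rho$, modulo the integer linear forms, is torsion-free, and $a\mapsto a\cdot Y$ identifies it with the group of cycles with integer weights on this subdivision. In particular, $a\cdot Y=0$ if and only if $a\equiv0$. Hence the diagonal $\Delta_Y$ is cut out by an integral piecewise polynomial that is unique up to $\equiv$. This defines its pull-back along any linear map to $Y\times Y$, in agreement with \cite[Appendix A]{GO}.
\item (\cite[Theorem 7.6]{BEST}.) Set $q_M(x)=\prod_{i\notin B}x_i$, where $B$ is minimal at $x$. Then $q_M\cdot\RR^N=\BB(M)$.
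\item (Truncation \cite{HK}.) Let $\mu=\max_ix_i$ and $j<\rk M$. Then $\mu^j\cdot\BB(M)$ consists of the points of $\BB(M)$ at which the flat $\{i:x_i<\mu\}$ has corank at least $j+1$, with weight $1$.
\end{enumerate}
\end{remark}

\begin{construction}[Piecewise exponentials]
A \emph{piecewise exponential} on a fan is a continuous function $R$ that has the form $\sum_\ell n_\ell\,e^\ell$ on each cone of some subdivision, with finitely many rational linear forms $\ell$ and $n_\ell\in\ZZ$. Exponentials are linearly independent, so these formal sums are compatible with restriction to faces. Hence the \emph{rank} $\sum n_\ell$ is constant, germs are defined as above, and the \emph{Chern classes} given by $\sum_jc_j(R)=\prod(1+\ell)^{n_\ell}$ are piecewise polynomials. They are universal polynomials in the homogeneous parts of $R$. Congruences are always meant degree by degree. We write $\ctop(R)$ for the Chern class whose degree is the rank.

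The basic example is $Q_M(x)=\sum_{i\notin B}e^{x_i}$ with $B$ minimal at $x$. It satisfies $\ctop(Q_M)=q_M$.
\end{construction}

\subsection{Tropical moduli spaces of curves}

\begin{construction}[Curves in $\RR^N$]\label{con-curves}
A \emph{degree} is a tuple $\Sigma=(v_0,\dots,v_k)$ in $\ZZ^N$ with sum $0$, where $k\ge2$, or $k=1$ and $v_0\ne0$. The rational curves $h:\Gamma\to\RR^N$ of degree $\Sigma$ form the fan $\mm{\RR^N}\Sigma\cong\calM_{0,k+1}\times\RR^N$ \cite{GKM}, which is to be read as $\RR^N/\RR v_0$ for $k=1$. Let $\calM'(\Sigma)$ be the space of curves with bounded ends from \cite[Section 2.4]{GO}, extended to a fan by allowing the ends to have any real length. The positions $\ev_0,\dots,\ev_k$ of the endpoints are linear maps on it. The lattice points are the \emph{integer curves}, which have integer lengths and positions. We identify cycles in $\mm{\RR^N}\Sigma$ with their preimages in $\calM'(\Sigma)$, and $\Gamma$ always denotes the unbounded tree.

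We take the end $0$ as the root and draw it at the top. Let $t:\Gamma\to\RR$ be the \emph{height}, which increases with slope $1$ towards the root and is $0$ at its endpoint. We write $p\vee a$ for the lowest point above both $p$ and $a$, where these are points or ends. The heights $t_{ab}=t(a\vee b)$ for $1\le a<b\le k$ are linear forms. They range over the fan $T_k$ of rooted trees, which is smooth of dimension $k-1$: it is the fan of the graphic matroid of the complete graph on $k$ vertices, together with a coloop whose coordinate is $0$. We have
\[ \calM'(\Sigma)\cong\RR^N\times T_k\times\RR^k, \]
with the first factor given by $\ev_0$ and the last one by the heights of the other endpoints. If $U$ is the highest branch point, we set $\tmax=t(U)$ and
\begin{equation}\label{eq-lambda}
\lambda_{ab}=\ev_0+t_{ab}\,v_0=h(U)-\dist(U,a\vee b)\,v_0 .
\end{equation}
This is a linear map from $\mm{\RR^N}\Sigma$ to $\RR^N$.
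\end{construction}

\begin{notation}[Curves in $X$]
Let $C$ be a curve in a smooth variety $X$. A $2$-valent point $p$ of $\Gamma$ is a \emph{crossing} if the direction $v$ at $p$ does not lie in $L=L(X_{h(p)})$. Its \emph{multiplicity} is the largest integer dividing $v$ in $\ZZ^N/(\ZZ^N\cap L)$. The \emph{vertices} of $C$ are its branch points and crossings; if there are none we choose any point. A vertex $V$ has a local degree $\Sigma_V$ and a star $X_V=X_{h(V)}$. Along the interior of an edge $f$ the star is a constant fan $X_f$.

Each bounded edge $f$ gives a map $\ev_f:\prod_V\calM'(\Sigma_V)\to\RR^N\times\RR^N$, evaluating the two corresponding endpoints. Let $P_C$ be the subfan on which these two points agree for all $f$. In the coordinates of Construction \ref{con-curves} one sees that $P_C$, with its lattice, is the product of the star of $\calM'(\Sigma)$ at $C$ and one line for the position of each cut point.
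\end{notation}

\begin{notation}[Dimensions]\label{not-dim}
Let $Y=\BB(M)$. Its canonical divisor $K_Y$ gives a cell of codimension $1$ the number of adjacent maximal cells minus $2$ as its weight. It is cut out by $\kappa=c_1(Q_M)$, as one checks on these cells, that is, for matroids of rank $2$. We set $K_Y\cdot\Sigma=\sum_j\kappa(v_j)$ and define the \emph{resolution dimension}
\[ \rdim\Sigma=|\Sigma|-3+r(Y)-K_Y\cdot\Sigma . \]
Write $\bar v=\sum_ia_i(v)\,e_i$ with $\min_ia_i(v)=0$, and set $|v|=\sum_ia_i(v)$. For $v\in Y$ the support of $a(v)$ is a flat. We have $\sum_ja(v_j)=(d,\dots,d)$ for an integer $d=d(\Sigma)\ge0$, and the definition of $\kappa$ gives
\begin{equation}\label{eq-K}
K_Y\cdot\Sigma=\sum_j\max_B\sum_{i\in B}a_i(v_j)-d\cdot\rk M .
\end{equation}
\end{notation}

\section{The canonical moduli spaces}\label{sec-gluing}

We begin by stating the requirements of \cite{GO} in a form that makes sense for every smooth variety.

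\begin{definition}[Moduli systems]\label{def-system}
A \emph{moduli system} on $X$ consists of a fan cycle $\mm Y\Sigma$ in $\mm{\RR^N}\Sigma$ for every star $Y$ of $X$ and every degree $\Sigma$, compatible with relabeling the ends, such that the following holds.
\begin{enumerate}
\item The cycle $\mm Y\Sigma$ is supported on curves in $Y$, is invariant under $L(Y)$, and has dimension $\rdim\Sigma+\dim L(Y)$.
\item (Normalization.) If $r(Y)=0$, it consists of all curves in $Y$ with weight $1$. If $r(Y)=1$ and $\Sigma$ is \emph{simple}, which means that it consists of one primitive normal vector for each half-space of $Y$, its only cell has weight $1$.
\item (Gluing.) Its star at any curve $C$ in $Y$ is given by the \emph{gluing cycle}
\[ \calZ(C)=\prod_f\ev_f^*\Delta_{Y_f}\cdot\prod_V\mm{Y_V}{\Sigma_V} \]
on $P_C$, where $f$ runs over the bounded edges and $V$ over the vertices of $C$.
\end{enumerate}
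\end{definition}

\begin{lemma}\label{lem-global}\leavevmode
\begin{enumerate}
\item For a moduli system on $X$, the gluing cycles $\calZ(C)$ of all curves $C$ of degree $\Sigma$ in $X$ are the stars of a cycle $\mm X\Sigma$. Its dimension at $C$ is $|\Sigma|-3+\dim X-\sum_VK_{X_V}\cdot\Sigma_V$.
\item For a smooth hypersurface or curve, moduli systems are the same as moduli data, normalized as in Definition \ref{def-system} (b), for which all vertices are good in the sense of \cite[Definition 3.11]{GO}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the argument of \cite[Theorem 3.16]{GO}. A curve $C'$ near $C$ is obtained by resolving the vertices of $C$. Inserting the gluing axiom for each resolved vertex into $\calZ(C)$ shows that the star of $\calZ(C)$ at $C'$ is $\calZ(C')$. The dimension is computed as in \cite[Lemma 3.13]{GO}.

(b) The cycle $\calZ(C)$ is invariant under the deformations of $C$ within its combinatorial type, since these move each vertex $V$ along $L(X_V)$. It vanishes if $C$ has a vertex of negative resolution dimension. So the cycles of a moduli system are combinations of those cells that are kept in \cite[Definition 3.8]{GO}, and the gluing axiom says that all vertices are good.

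Conversely, let all vertices be good, and take the zero cycle if $\rdim\Sigma<0$. We check the gluing axiom by induction on the classification number, which drops in resolutions \cite[Lemma 3.6]{GO}. For the trivial type there is nothing to show. At all other curves the gluing cycles fit together, by induction and the argument of (a). As above, they are combinations of cells of the expected dimension, all of whose faces are admissible. There are no such non-trivial cells if $\rdim\Sigma\le0$. So these gluing cycles are the stars of the cycle in \cite[Definition 3.11]{GO}.
\end{proof}

We now construct a moduli system on a matroid fan. The function $R$ below plays the role of the space of sections of $Q_M$ over a curve, and $R^\circ$ that of the sections vanishing at the root. The matroid may have loops for the moment.

\begin{construction}\label{con-R}
For $s\in\ZZ$ and $p\in\Gamma$ let $[s]_p=(1-e^{-s\,t(p)})/(1-e^{-t(p)})$, a Laurent polynomial in $e^{t(p)}$. For an edge germ $f$ at $p$, let $B$ be a basis that is minimal along $f$, and let $s_i$ be the slope of $x_i\circ h$ on $f$ with respect to $t$. Set
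\[ \theta(p,f)=\sum_{i\notin B}e^{x_i(h(p))}\,[s_i]_p . \]
By the greedy algorithm this does not depend on the choice of $B$. On $\calM'(\Sigma)$ we define
\[ R^\circ=\sum_{p\in\Gamma}\Big(\theta(p,f^+)-\sum_{f^-}\theta(p,f^-)\Big)
\qquad\text{and}\qquad R=Q_{M_{v_0}}\circ\ev_0+R^\circ , \]
where $f^+$ is the upward germ at $p$ and $f^-$ runs over the downward ones. Only the branch points and the points where $M_{h(p)}$ changes contribute. When the segment between two such points shrinks, the two terms belonging to it cancel in the limit. Hence $R^\circ$ and $R$ are continuous, and thus piecewise exponentials. The sum for the rank of $R^\circ$ telescopes to $\sum_j\kappa(v_j)$.

Near a point $x$ the minimal bases of $M$ are those of $M_x$. The germ at a curve $C$ is therefore
\begin{equation}\label{eq-germ}
R^\circ_C=\sum_VR^\circ_V ,
\end{equation}
where $V$ runs over the contributing points, and $R^\circ_V$ is the function for the matroid $M_{h(V)}$ and the degree $\Sigma_V$. Here heights are measured from the root of $C$. Moving the endpoint of a local root changes $R^\circ_V$ only up to $\equiv$, since its exponents change by multiples of a linear form.
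\end{construction}

\begin{lemma}\label{lem-harmonic}
For $s\in\ZZ^k$ and a tree in $T_k$, let $\varphi(p)=\sum_as_a\,t(p\vee a)$, and let $s_f$ be the slope of $\varphi$ on the edge $f$. Then
\[ H(s):=\sum_Ve^{\varphi(V)}\Big([s_{f^+}]_V-\sum_{f^-}[s_{f^-}]_V\Big)\equiv0\quad\text{on }T_k , \]
where $V$ runs over the branch points.
\end{lemma}

\begin{proof}
The slope $s_f$ is the sum of the $s_a$ over the ends below $f$. So the part of degree $l$ of $H(s)$ is a polynomial of degree at most $l+1$ in $s$. It is therefore a linear combination of its values at vectors $s$ with $k'\le l+1$ non-zero entries. Ends with $s_a=0$ do not affect $H(s)$, so such a value is pulled back from $T_{k'}$, and it is zero if $k'\le1$. For $k'\ge2$ it cuts out a cycle of dimension $k'-1-l\le0$ that is invariant under a shift of all heights. This cycle is zero, and we conclude by Remark \ref{rem-facts} (a).
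\end{proof}

\begin{lemma}\label{lem-R}
Up to $\equiv$, the function $R$ does not depend on the choice of the root, and $R$ and $R^\circ$ do not change if a common linear form is added to all $x_i$. Moreover, $c_j(R^\circ)\equiv0$ for $j>\rk R^\circ$.
\end{lemma}

\begin{proof}
Call a curve \emph{generic} if the functions $x_i\circ h$ are pairwise distinct except at finitely many $2$-valent points, at each of which exactly two of them agree. Let a general vector $w\in\ZZ^N$ act on $\calM'(\Sigma)$ by translation, and set $w_i=x_i(w)$. The non-generic curves lie in finitely many subspaces not containing $w$. We apply Lemma \ref{lem-loc}. As there, $I_w$ is the ideal generated by the linear forms vanishing on $w$, and $z$ is a linear form with $z(w)=1$. Any linear form $\ell$ is congruent to $\ell(w)z$ modulo $I_w$.

Consider \eqref{eq-germ} at a generic curve. Near a branch point the minimal basis is constant, so its term is a sum of functions $e^\ell H(s)$ with $\ell$ linear. The heights of branch points are invariant under translation. By Lemma \ref{lem-harmonic}, the sum $H$ of all these terms thus lies in $I_w$.

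At any other contributing point $p$, the complement of the minimal basis changes from a set $A_p\cup\{i\}$ below $p$ to $A_p\cup\{j\}$ above $p$, and $b=s_j-s_i>0$. The term of $p$ is the sum of the $b$ exponentials of
\begin{equation}\label{eq-exponents}
x_i(h(p))-(s_i+c)\,t(p)\qquad\text{for }c=0,\dots,b-1 .
\end{equation}
These are linear forms on the star, since $p$ is the point where the line of its edge meets a hyperplane. Translation by $w$ changes $t(p)$ by $(w_i-w_j)/b$, so their values on $w$ are $((b-c)w_i+cw_j)/b$. The germ of $Q_{M_{v_0}}\circ\ev_0$ is the sum of the $e^{x_i\circ\ev_0}$ over the elements $i$ outside the minimal basis far up the root. Altogether the germ of $R$ has the form
\begin{equation}\label{eq-generic}
H+\sum_{\nu=1}^{\rk R}e^{\ell_\nu}\qquad\text{with $H\in I_w$ and linear forms $\ell_\nu$,}
\end{equation}
and likewise for $R^\circ$. In particular the germ of $c_j(R^\circ)$ lies in $I_w$ for $j>\rk R^\circ$.

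The points $p$ cut $\Gamma$ into pieces $\Gamma'$, each with a constant minimal basis $B(\Gamma')$. Modulo $I_w$, the germ of $R$ is
\[ \sum_{\Gamma'}\sum_{i\notin B(\Gamma')}e^{w_iz}+\sum_p\Big(\sum_{c=1}^{b-1}e^{((b-c)w_i+cw_j)z/b}-\sum_{l\in A_p}e^{w_lz}\Big). \]
This expression does not depend on the root. Adding a linear form $\ell$ to all $x_i$ multiplies it, and also the summand $Q_{M_{v_0}}\circ\ev_0$, by $e^{\ell\circ\ev_0}$ modulo $I_w$. As $e^{\ell\circ\ev_0}\equiv1$, all claims now follow from Lemma \ref{lem-loc}.
\end{proof}

\begin{lemma}\label{lem-gluing}
For the stars $Y=\BB(M)$ of a matroid fan, the cycles
\begin{equation}\label{eq-cycle}
\mm Y\Sigma:=\ctop(R)\cdot\calM'(\Sigma)
\end{equation}
satisfy conditions (a) and (c) of Definition \ref{def-system}. If the factor of one vertex $V$ in $\calZ(C)$ is replaced by any cycle $Z$ of curves in $Y_V$, the result is
\begin{equation}\label{eq-tails}
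\prod_{U\ne V}\ctop(R^\circ_U)\cdot Z^+ ,
\end{equation}
where $Z^+$ is the preimage of $Z$ in $P_C$, and each $U$ is rooted at the edge leading to $V$.
\end{lemma}

\begin{proof}
The cycle \eqref{eq-cycle} is invariant under $L(Y)$ and under moving the endpoints, since the domains of linearity of the exponents are. It is symmetric in the ends by Lemma \ref{lem-R}. It has the required dimension because $\rk R=N-\dim Y+K_Y\cdot\Sigma$.

Let $C$ be any curve in $\RR^N$, subdivided at the contributing points, and let $M_f$ be the matroid $M_x$ along an edge $f$. Write $Q_f$ and $q_f$ for $Q_{M_f}$ and $q_{M_f}$, evaluated at the cut point or endpoint of $f$. By \eqref{eq-germ} we have $R_C\equiv\sum_UR_U-\sum_fQ_f$, with the second sum over the bounded edges. By Lemma \ref{lem-R} we may root all vertices towards any given edge $f$. This gives $R_C\equiv Q_f+\sum_UR^\circ_U$. No summand has Chern classes above its rank, so
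\begin{equation}\label{eq-product}
\ctop(R)_C\equiv q_f\cdot\prod_U\ctop(R^\circ_U).
\end{equation}
If $C$ is not contained in $Y$, then some $M_f$ has a loop. Then $q_f$ is divisible by a linear form, and $C$ is not in the support of the cycle.

Now let $C$ lie in $Y$. Extend a piecewise polynomial for $\Delta_{Y_f}$ to $Y_f\times\RR^N$. Its product with $q_{M_f}$ on the second factor cuts out the same cycle as $\Delta_{\RR^N}$ does, so the two are congruent on $Y_f\times\RR^N$. Let $f$ be the edge leading from a vertex $U$ towards $V$. As long as the cycle at the other vertex of $f$ consists of curves in the corresponding star of $Y$, we can therefore replace $\ev_f^*\Delta_{Y_f}\cdot\ctop(R_U)$ by $\ev_f^*\Delta_{\RR^N}\cdot\ctop(R^\circ_U)$. We do this for all $U\neq V$, starting with those farthest from $V$. The diagonals of $\RR^N$ then cut out $P_C$ with weight $1$, which proves \eqref{eq-tails}. For $Z=\mm{Y_V}{\Sigma_V}$, comparison with \eqref{eq-product} gives the gluing axiom.
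\end{proof}

We can choose the $x_i$ to factor over $v\mapsto\bar v$. It follows that for a product $Y\times\RR^m$ the cycle \eqref{eq-cycle} is $\RR^m$ times the cycle of $Y$ for the projected degree. We need two explicit computations.

\begin{lemma}\label{lem-lines}
Restrict $R^\circ$ to the fan $T_k$ of curves with $\ev_0=0$.
\begin{enumerate}
\item Let $M$ be simple, and let $\emptyset\ne G\subset F\ne E$ be flats with $\rk F=\rk G+1$. For the matroid $M_{e_F}$ and a degree with $\bar\Sigma=(-e_F,e_G,(e_i)_{i\in F\setminus G})$, the cycle $\ctop(R^\circ)\cdot T_k$ is the line of trees with one branch point, with weight $1$.
\item Let $M$ be loopless, let $F$ be a flat of corank $1$, and let $P_1,\dots,P_k$ be the flats of rank $1$ outside $F$. For $\bar\Sigma=(e_F,e_{P_1},\dots,e_{P_k})$, the cycle $\ctop(R^\circ)\cdot T_k$ is the origin with weight $1$.
\end{enumerate}
\end{lemma}

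\begin{proof}
In both cases the ends $a\ne0$ correspond to disjoint subsets of $E$. We may assume that $x_i=0$ for some $i$ outside all of them. Then $x_i(h(p))=t(p\vee a)$ if $i$ belongs to the end $a$, and all other $x_i\circ h$ vanish. If $J$ is the union of the subsets below $f$, we get $\theta(p,f)=|J\setminus B|\,e^{t(p)}$.

(a) Here $|J\cap B|=\rk J$. A branch point $p$ with sets $J_1,\dots,J_c$ below it thus contributes $e^{t(p)}$ with the coefficient $\sum_l\rk J_l-\rk\bigcup_lJ_l\ge0$, and $\rk R^\circ=k-2$. At the highest branch point this coefficient is $k-2$ if $c=k$. Otherwise it is at least $c-1$, since either the set containing $G$ has rank $\rk F$ or another one has rank at least $2$.

Set $\mu=\tmax$. By Remark \ref{rem-facts} (c), the cycle $\mu^j\cdot T_k$ is the locus $c\ge j+2$. For $j<\rk R^\circ$ the term $e^\mu$ therefore occurs at least $j+1$ times in $R^\circ$ at each point of this cycle. As all coefficients are non-negative, this means that
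\[ \ctop(R^\circ-je^\mu)=\mu\cdot\ctop(R^\circ-(j+1)e^\mu)\quad\text{on }\mu^j\cdot T_k . \]
By induction on $j$ we obtain $\ctop(R^\circ)\cdot T_k=\mu^{k-2}\cdot T_k$, which is the stated line.

(b) Now $|J\cap B|$ is $1$ for $t>0$ and $\rk J$ for $t<0$. Again all coefficients are non-negative, and $\rk R^\circ=k-1$. Set $\mu=\max(0,\tmax)$, and let $J_1,\dots,J_c$ belong to the downward edges at the point of height $\mu$. If $\mu>0$, then $c\ge j+2$ on $\mu^j\cdot T_k$, and $e^\mu$ has the coefficient $c-1$. If $\mu=0$, then $c\ge j+1$, and the coefficient $\sum_l\rk J_l-1$ is $k-1$ for $c=k$ and at least $c$ otherwise. So the argument of (a) gives $\ctop(R^\circ)\cdot T_k=\mu^{k-1}\cdot T_k$, which is the origin.
\end{proof}

\begin{theorem}\label{thm-exist}
Every smooth tropical variety has exactly one moduli system. In every presentation of a star as a matroid fan it is given by \eqref{eq-cycle}.
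\end{theorem}

\begin{proof}
We first check that \eqref{eq-cycle} is normalized. If $r(Y)=0$ and $\Sigma$ lies in $Y$, then $R^\circ$ has rank $0$, and $\ctop(R)=q_M\circ\ev_0$ cuts out the curves in $Y$. If $r(Y)=1$, then $M$ is the direct sum of a connected matroid of rank $2$ and a matroid whose fan is a vector space. As $R$ is additive in direct sums, we may pass to this vector space and assume $\rk M=2$. Let $\Sigma$ be simple. The curves with one vertex on $L(Y)$, together with the endpoint of the root, are mapped by $\ev_0$ isomorphically to the star of $Y$ at $v_0$. Their weight is thus the degree of $\ctop(R^\circ)$ on a fiber of $\ev_0$, which is $1$ by Lemma \ref{lem-lines} (b).

So every smooth fan has a moduli system. It remains to prove uniqueness, which also shows that the systems on the stars of $X$ fit together. We use induction on $r=r(Y)$, the case $r=0$ being the normalization. Let $Y=\BB(M)$ with $M$ simple and connected of rank $r+1\ge2$. Set $L=L(Y)$, and call the vectors in $L$ \emph{vertical}. Let $\delta(\Sigma)$ be the difference between the cycle of a given system and \eqref{eq-cycle}. We show $\delta(\Sigma)=0$ by a second induction on $d=d(\Sigma)$. For $d=0$ both cycles have the dimension of the space of all curves in $Y$, and they agree by gluing at its general points. So let $d>0$.

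The direction $v$ of an edge at a vertex $V$ is the sum of the $v_j$ over the ends behind this edge. Hence $d(\Sigma_V)\le d$, with equality if and only if $a(v)=\sum_ja(v_j)$ for all edges at $V$. In this case we say that $\Sigma_V$ is obtained by \emph{merging} ends. If moreover $V$ lies on $L$, then $a(h(p))$ increases along each path leaving $V$, with the sum of the $a(v_j)$ behind $p$ as its derivative. Every other vertex $U$ on $L$ then has $d(\Sigma_U)=0$. The gluing axiom and the two inductions now give:
\begin{itemize}
\item[$(*)$] Every curve in the support of $\delta(\Sigma)$ has a unique vertex $V$ on $L$ with $\delta(\Sigma_V)\ne0$. The degree $\Sigma_V$ is obtained by merging, and the star of $\delta(\Sigma)$ at this curve is \eqref{eq-tails} for $Z=\delta(\Sigma_V)$.
\end{itemize}

Suppose that $\delta(\Sigma)\ne0$ for some $\Sigma$ with $d(\Sigma)=d$. Order the ends so that $|v_0|\ge|v_1|\ge\cdots$. Choose $\Sigma$ such that this sequence, extended by zeros, is lexicographically maximal, and subject to this such that the number of ends is minimal. Let $\Sigma'$ be any degree with $\bar\Sigma'=\bar\Sigma$. By this choice, no ends of $\Sigma'$ can be merged in $(*)$. So $\delta(\Sigma')$ is a number $\delta_{\Sigma'}$ times the cycle that is parametrized by the position of a single vertex in $L$ and the lengths of the ends. In particular $\rdim\Sigma=0$.

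In the next two steps we consider degrees $\Theta$ with $\rdim\Theta=1$. Then $\delta(\Theta)/L$ is a one-dimensional fan, and the weighted sum of the values of $\bar\lambda_{ab}$ on its ray generators is zero.

\emph{Step 1: $\delta_{\Sigma'}$ does not change if a vertical vector $u$ is moved between two non-vertical ends.} It suffices to move $u$ from the root to another such end $b$. Let $\Theta$ be obtained from $\Sigma'$ by subtracting $u$ from the root and adding a new end $a$ of direction $u$. By $(*)$ and the choice of $\Sigma$, each ray of $\delta(\Theta)/L$ merges one vertical end with one other end, at a trivalent vertex $U$ with $\rk R^\circ_U=0$. It contributes $\delta_{\Sigma_V}$ times the curve with edge length $1$. On this curve $\bar\lambda_{ab}$ is $-\bar v_0$ if $a$ is merged with $b$, it is $\bar v_0$ if $a$ is merged with the root, and it is $0$ otherwise. This proves the claim.

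\emph{Step 2: $|v_1|\le1$.} Otherwise let $F$ be the support of $a(v_1)$. We form $\Theta$ by splitting $v_1$ into several ends, two of which we call $a$ and $b$.
\begin{itemize}
\item If $\bar v_1\ne e_F$, the new ends $a$ and $b$ lie over $e_F$ and $\bar v_1-e_F$.
\item If $\bar v_1=e_F$, choose a flat $G\subset F$ of rank $\rk F-1\geq1$. The new ends lie over $e_G$ and the $e_i$ for $i\in F\setminus G$. Let $a$ be the first of them, and $b$ any other.
\end{itemize}
By \eqref{eq-K} we have $\rdim\Theta=1$. In a curve of $\delta(\Theta)$ only vertical ends can be merged with the root, as $|v_0|$ is maximal. Hence $\bar\lambda_{ab}$ vanishes unless $a$ and $b$ lie behind the same edge at $V$. In that case the direction $v$ of this edge satisfies $a_i(v)\ge a_i(v_1)$ for all $i$; in the second case above this holds because the support of $a(v)$ is a flat strictly containing $G$ and meeting $F\setminus G$. The choice of $\Sigma$ forces $\bar v=\bar v_1$, and it excludes any further merging. So $\bar\Sigma_V=\bar\Sigma$ up to order, with the same vertical ends, and $\delta_{\Sigma_V}=\delta_\Sigma$ by Step 1.

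The factors of \eqref{eq-tails} behind this edge cut out the trees with a single branch point, with weight $1$. In the first case they have degree $0$, since the tree stays in one cone of $Y$. In the second case this is Lemma \ref{lem-lines} (a), combined with \eqref{eq-germ}. Each possible set of ends behind the edge therefore contributes $-\delta_\Sigma\,\bar v_0$ to the balancing condition. There is at least one such set, so $\delta_\Sigma=0$, a contradiction.

\emph{Step 3.} The vector $a(v_0)$ has entries at most $d$, and its support has rank at most $r$. Let $s$ be the number of vertical ends. By Step 2 and \eqref{eq-K} we have $K_Y\cdot\Sigma\le rd+(k-s)-(r+1)d$, and thus
\[ 0=\rdim\Sigma\ge r+d+s-2 . \]
Hence $r=d=1$ and $s=0$. This means that $\Sigma$ is simple, and then $\delta(\Sigma)=0$ by the normalization. This contradiction finishes the proof.
\end{proof}

From now on $\mm X\Sigma$ denotes the cycle given by this moduli system.

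\section{Integrality}\label{sec-integral}

The exponents \eqref{eq-exponents} have the denominator $b$, which is often bigger than $1$ even if $X$ admits no crossings. We will show that such denominators do no harm as long as they occur only at curves outside $X$.

\begin{theorem}\label{thm-integral}
Let $Y$ be a smooth fan, and let $D\ge1$ be a common multiple of the multiplicities of all crossings on all curves of degree $\Sigma$ in $Y$. Then the weights of $\mm Y\Sigma$ lie in $\ZZ[1/D]$.
\end{theorem}

For the proof, write $Y=\BB(M)$ and $n=\rk R$. Let $S$ be obtained from $R$ by multiplying all exponents by $D$. As $c_n(S)=D^nc_n(R)$, it suffices to show that $c_n(S)$ cuts out a cycle with integer weights.

\begin{construction}[Multiplicative Chern classes and twists]
For a piecewise exponential $S=\sum n_\ell e^\ell$ we define piecewise exponentials $\gamma_j(S)$ by
\[ \sum_j\gamma_j(S)\,u^j=\prod_\ell\big(1+u(e^\ell-1)\big)^{n_\ell}. \]
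Then $\gamma_j(S)$ is $c_j(S)$ plus terms of higher degree.

For an integer curve $C$ and a piecewise exponential $\gamma$ on $\calM'(\Sigma)$, the \emph{twisted germ} $\gamma^C$ is obtained from the germ $\gamma_C$ by replacing each $e^\ell$ by $e^{2\pi\sqrt{-1}\,\ell(C)}e^\ell$. It is a continuous function with complex coefficients on the star at $C$, and twisting is a ring homomorphism.
\end{construction}

\begin{lemma}\label{lem-inside}
If an integer curve $C$ lies in $Y$, then $\ell(C)\in\ZZ$ for all exponents $\ell$ of the germ $S_C$.
\end{lemma}

\begin{proof}
By \eqref{eq-germ}, these values are $Dx_i(\ev_0(C))$ and numbers of the form $D\,(x_i(h(V))-c\,t(V))$, where $c\in\ZZ$ and $V$ is a branch point or a crossing. At a branch point, $h(V)$ and $t(V)$ are integral. At a crossing of multiplicity $m$ with upward direction $v$ we have $h(V)=y+t(V)\,v$ for some $y\in\ZZ^N$. Since $Y$ is a fan, $h(V)$ lies in $L(Y_V)$. So $t(V)\,v$ is a lattice vector modulo $L(Y_V)$, which means that $m\,t(V)\in\ZZ$. As $m$ divides $D$, the claim follows.
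\end{proof}

\begin{lemma}\label{lem-outside}
If an integer curve $C$ does not lie in $Y$, then $\gamma_n(S)^C\equiv0$.
\end{lemma}

\begin{proof}
Choose a point $p_0$ of $C$ and a loop $i$ of $M_{h(p_0)}$, and set $\ell=D\,x_i\circ\ev_0$. We have
\[ \gamma_n(S)=\gamma_n(S-e^\ell)+(e^\ell-1)\,\gamma_{n-1}(S-e^\ell). \]
As $\ell(C)\in\ZZ$, the twist of the second summand is divisible by $\ell$. It remains to show that $\gamma_n(S-e^\ell)^C\equiv0$, and for this we apply Lemma \ref{lem-loc} to the star at $C$. The germs to be checked are those at generic curves $C'$ close to $C$, twisted by $C$.

By \eqref{eq-generic}, the germ of $S$ at $C'$ is $H+\sum_{\nu=1}^ne^{\ell_\nu}$ with $H\in I_w$. The exponents of $H$ belong to branch points. They are thus integral on $C$, and the twist does not change $H$. Setting $\zeta_\nu=e^{2\pi\sqrt{-1}\,\ell_\nu(C)}$, the twisted series of the $\gamma_j(S-e^\ell)$ is therefore congruent modulo $I_w$ to
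\[ \frac{\prod_{\nu=1}^n\big(1+u(\zeta_\nu e^{\ell_\nu(w)z}-1)\big)}{1+u(e^{Dw_iz}-1)} . \]
We claim that $\zeta_\nu=1$ and $\ell_\nu(w)=Dw_i$ for some $\nu$. The quotient is then a polynomial of degree less than $n$ in $u$, and the lemma follows.

Near $p_0$, the element $i$ does not belong to the minimal basis along $C'$. Follow $C'$ upwards from there. If $i$ never enters the minimal basis, then $\ell$ itself is one of the $\ell_\nu$. Otherwise let $p$ be the first point where it does. By \eqref{eq-exponents} with $c=0$, one of the $\ell_\nu$ is $D\,(x_i(h(p))-s_i\,t(p))$, and its value on $w$ is $Dw_i$. The function $x_i\circ h-s_it$ is constant along the edge through $p$, so it can also be evaluated at a branch point or an endpoint. Hence its value on $C$ is an integer, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-integral}]
Choose a unimodular subdivision of $\calM'(\Sigma)$ on whose cones $S$ is a sum of exponentials, and in which the curves in $Y$ form a subfan. For each ray $\rho$ choose $m_\rho\ge1$ such that $m_\rho\,\ell(u_\rho)\in\ZZ$ for all exponents $\ell$ of $S$ on cones containing $\rho$. By Lemma \ref{lem-inside} we can take $m_\rho=1$ whenever $u_\rho$ is a curve in $Y$.

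Set $U_\rho=e^{y_\rho/m_\rho}$. On each cone, $\gamma_n(S)$ is a Laurent polynomial with integer coefficients in the $U_\rho$ of its rays. By inclusion and exclusion over the faces, there is a single such Laurent polynomial $P$ in all the $U_\rho$ with $P(U)=\gamma_n(S)$. Let $P^\flat$ be obtained from $P$ by rounding each exponent of each $U_\rho$ down to a multiple of $m_\rho$. Checking on monomials, we find
\begin{equation}\label{eq-round}
P^\flat(U)=\sum_\zeta P(\zeta U)\prod_\rho\Big(\frac1{m_\rho}\sum_{j=0}^{m_\rho-1}(\zeta_\rho U_\rho)^{-j}\Big),
\end{equation}
where $\zeta=(\zeta_\rho)$ runs over all tuples with $\zeta_\rho^{m_\rho}=1$.

Consider a term with $\zeta\ne1$, and let $\tau$ be the set of rays with $\zeta_\rho\ne1$. For $\rho\in\tau$ the corresponding factor is a power series in $y_\rho$ without constant term. So the term is divisible by $y_\tau=\prod_{\rho\in\tau}y_\rho$, and it vanishes unless $\tau$ spans a cone. If it does, write $\zeta_\rho=e^{2\pi\sqrt{-1}\,k_\rho/m_\rho}$ with $0<k_\rho<m_\rho$, and set $C=\sum_{\rho\in\tau}k_\rho u_\rho$. This is an integer curve in the relative interior of the cone. It does not lie in $Y$, since the $u_\rho$ for $\rho\in\tau$ do not. On the cones containing $\tau$ we have $P(\zeta U)=\gamma_n(S)^C$, which is a combination of linear forms with piecewise polynomial coefficients by Lemma \ref{lem-outside}. After multiplication by $y_\tau$ these coefficients extend by zero to the whole fan. Hence the term is congruent to $0$.

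Only $\zeta=1$ remains in \eqref{eq-round}, and we conclude that
\[ P^\flat(U)\equiv c_n(S)+\text{terms of degree bigger than }n . \]
Both sides have rational coefficients, so this congruence holds over $\QQ$.

Now $P^\flat(U)$ is a Laurent polynomial over $\ZZ$ in the $e^{y_\rho}$, and hence a power series over $\ZZ$ in the functions $\xi_\rho=e^{y_\rho}-1$. Let $P_j(\xi)$ be its lowest homogeneous part. If $j<n$, then $P_j(y)\equiv0$. By Remark \ref{rem-facts} (a) there is no torsion, so $P_j$ is a combination, with integer polynomials as coefficients, of monomials whose rays do not span a cone and of integer linear forms $\ell$. Subtract the same combination in the variables $\xi$, with each $\ell$ replaced by $e^\ell-1$. This keeps the coefficients integral, preserves the congruence class, and removes the part of degree $j$. After finitely many steps the series has no terms of degree less than $n$, and its part $P_n$ of degree $n$ satisfies $P_n(y)\equiv c_n(S)$. So $c_n(S)$ cuts out a cycle with integer weights.
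\end{proof}

The diagonals in the gluing cycle are cut out by integral functions. We therefore obtain the following global statement.

\begin{corollary}\label{cor-global}
Let $C$ be a curve in a smooth variety $X$. Let $D$ be a common multiple of the multiplicities of all crossings on curves of degree $\Sigma_V$ in $X_V$, for all vertices $V$ of $C$. Then the weights of $\mm X\Sigma$ near $C$ lie in $\ZZ[1/D]$. \qed
\end{corollary}

Conversely, a single crossing produces all denominators.

\begin{theorem}\label{thm-dichotomy}
Let $X$ be a smooth tropical variety.
\begin{enumerate}
\item If $X$ admits no crossing, then all $\mm X\Sigma$ and all local moduli spaces of $X$ have integer weights.
\item If $X$ admits a crossing, there is a star $Y$ of $X$ such that every prime divides the denominator of a weight of some $\mm Y\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is the case $D=1$ of the above. For (b), choose a star $Y$ containing a line through $0$ outside $L(Y)$, with $r=r(Y)$ minimal. We may split off $L(Y)$ and assume that $Y=\BB(M)$ in $\RR^E/\RR(1,\dots,1)$, with $M$ simple and connected of rank $r+1$. If $\pm v\in Y$ and $v\neq0$, then a non-trivial set $F=\{i:x_i(v)\le c\}$ and its complement $G$ are both flats. Note that $e_G=-e_F$.

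We claim that $F$ and $G$ have rank $r$. Suppose that $F\subsetneq F'\subsetneq E$ for a flat $F'$, and set $J=F'\cap G$. Since $F$, $J$, $F\cup J$ and $G$ are flats, the line $e_J+\RR e_F$ lies in $Y$. It misses the origin. The function $\kappa$ is not affine on it, because
\[ \kappa(e_F)+\kappa(e_G)=\rk F+\rk G-\rk E>0 \]
by connectedness. So the line has a crossing at a point whose star has smaller $r$, a contradiction. The same argument applies to $G$.

For $m\ge1$ the degree $(me_F,me_G)$ thus has resolution dimension $(1-m)(r-1)$, and $r\ge2$. Its cycle is zero for $m\ge2$. For $m=1$, walk down a generic line from the root $e_F$. The minimal basis changes from one of $M|F\oplus M/F$ to one of $M/G\oplus M|G$. At each change an element $i\in F$ leaves it and contributes $e^{x_i}$ by \eqref{eq-exponents}; here we choose the forms so that the $x_i$ for $i\in F$ are constant along the line. Hence $R=Q_{M/G\oplus M/F}\circ\ev_0$. Both summands of this matroid have rank $1$, so $\mm Y{(e_F,e_G)}$ is the single line $\RR e_F$ with weight $1$.

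Now let $p$ be a prime. Let $\Sigma$ consist of the root $p\,e_F$, one end $e_G$, and $p-1$ ends $e_j$ for each $j\in G$. By \eqref{eq-K} we have $\rdim\Sigma=p-1$, so
\[ Z=\tmax^{p-2}\cdot\mm Y\Sigma \]
is a one-dimensional fan. It suffices to show that $p$ divides the denominator of one of its weights.

Consider a curve in the support of $Z$. The differences of the $x_i$ for $i\in F$ are constant on it. They vanish far out on the end $e_G$, since $G$ has corank $1$, and so they vanish everywhere. Since $F$ has corank $1$, a point of the curve at which the coordinates in $G$ are all bigger than those in $F$ lies on the ray $\RR_{>0}e_F$. In particular the root lies on $\RR e_F$, and the highest branch point $U$ has $h(U)=s\,e_F$ for some $s$. We have $s\ge0$, because otherwise there would be a vertex of degree $(pe_F,pe_G)$ at the origin.

Suppose that $s>0$. The downward directions at $U$ are positive multiples of $e_G$ with sum $p\,e_G$. There are at least $p$ of them, as otherwise the germ of $\tmax^{p-2}$ would be congruent to $0$ by Remark \ref{rem-facts} (c). So there are exactly $p$ branches of direction $e_G$. One of them is the end $e_G$, and each of the others contains one end $e_j$ for every $j\in G$. There are $((p-1)!)^{|G|-1}$ ways to distribute the ends in this manner.

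We compute $Z$ for each distribution by \eqref{eq-product}. The function $R^\circ_U$ has rank $0$, and $\tmax^{p-2}$ cuts out the locus where $U$ is not resolved, with weight $1$. The factors of the root and of the branch $e_G$ together cut out $\mm Y{(e_F,e_G)}$, so they fix the line of the root with weight $1$. By Lemma \ref{lem-lines} (b), each other branch then has a single vertex at the origin, again with weight $1$. So each distribution gives one ray of weight $1$, whose generator has $h(U)=e_F$.

All other rays have $h(U)=0$. On integer curves, \eqref{eq-lambda} shows that $\lambda_{ab}$ equals $h(U)$ modulo $p$. If no weight of $Z$ had $p$ in its denominator, the balancing condition for $\lambda_{ab}$ would make $((p-1)!)^{|G|-1}\,e_F$ divisible by $p$. This is false.
\end{proof}

\begin{example}[Targets with integer weights]
As in the proof above, the fan of a connected matroid contains a line through $0$ outside its lineality space if and only if the ground set is the disjoint union of two proper flats.
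\begin{enumerate}
\item The fan $L^k_r$, for $0<r<k$, belongs to the uniform matroid of rank $r+1$ on $k+1$ elements, and its stars are the fans $L^{k-s}_{r-s}\times\RR^s$. So all its moduli spaces are integral if and only if $k\ge2r$. A smooth hypersurface with a cell of codimension $2$ falls under Theorem \ref{thm-dichotomy} (b).
\item The stars of $\calM_{0,n}$ are products of vector spaces and fans of complete graphs. A graph and its complement cannot both be disconnected, so the moduli spaces of curves in $\calM_{0,n}$ are integral.
\item The same holds for every connected matroid of rank $3$ that is not the union of two disjoint lines, for example the Fano and the non-Pappus matroid.
\end{enumerate}
\end{example}

\begin{example}[Curves in the plane]\label{ex-plane}
The multiplicity of a crossing divides a non-zero difference of two coordinates of its direction, so it is at most $d(\Sigma)$. By Theorem \ref{thm-integral}, the weights for curves of degree $d$ in any matroid fan lie in $\ZZ[1/d!]$.

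This bound is sharp for $Y=L^3_2$. Let $v=e_0+e_1=-e_2-e_3$. The vectors $\pm v$ lie in the interiors of maximal cones. By \eqref{eq-tails}, splitting ends in these directions into unit vectors far out, by trivalent trees, does not change weights. Hence the proof of Theorem \ref{thm-dichotomy} shows that the space of curves with $p$ ends in each of the directions $e_0,\dots,e_3$ has the prime $p$ in a denominator.

For $p=2$ that proof uses $\Sigma=(2v,-v,e_2,e_3)$. Let $a$ and $b$ be the last two ends. Then $\lambda_{ab}$ is non-zero on only two rays. On the ray with $s>0$, which has weight $1$, its value is $-v$. On the ray that merges $a$ and $b$ its value is $-2v$. So the vertex $(2v,-v,-v)$ has weight $-\frac12$, and so does a maximal cell of the space of conics. After division by the two labelings of the ends $-v$, this is the multiple cover contribution $(-1)^{d-1}/d^2$ of \cite{GPS} for $d=2$.
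\end{example}

\section{Positivity}\label{sec-positive}

Negative weights occur for many more targets than denominators do. For a two-dimensional smooth fan $Y$ and a degree $\Sigma$ in $Y$, let $C_\Sigma$ be the fan curve with ends $\Sigma$, considered as a cycle in $Y$.

\begin{lemma}\label{lem-double}
If $\mm Y\Sigma$ is effective and non-zero, and $C_\Sigma\cdot C_\Sigma<0$, then $\mm Y{(\Sigma,\Sigma)}$ is not effective.
\end{lemma}

\begin{proof}
A contracted end does not change $R$. Hence $Z=\mm Y{(\Sigma,0)}$ is the pull-back of $\mm Y\Sigma$ along the forgetful map. Consider the open set of curves of degree $(\Sigma,\Sigma)$ in which the two copies of $\Sigma$ are separated by an edge, which is necessarily contracted. By the gluing axiom, the moduli cycle on this set is $(\ev^*\Delta_Y\cdot(Z\times Z))\times\RR_{>0}$, where $\ev$ evaluates the two contracted ends. Suppose that it is effective.

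A suitable power of a strictly convex piecewise linear function on the ambient space cuts out a positive multiple of the origin from $\mm Y\Sigma$. Its pull-back cuts out from $Z$ a positive multiple of the fiber over the origin, which is the curve $C_\Sigma$ itself \cite{FH}. Convex functions preserve effectivity. Applying this to both factors, we find that $\ev^*\Delta_Y\cdot(C_\Sigma\times C_\Sigma)$ is effective. But its degree is $C_\Sigma\cdot C_\Sigma<0$.
\end{proof}

\begin{lemma}\label{lem-surface}
Let $Y=\BB(M)\subset\RR^E/\RR(1,\dots,1)$ for a simple connected matroid $M$ of rank $3$. Then not all cycles $\mm Y\Sigma$ are effective.
\end{lemma}

\begin{proof}
Suppose that they are. We call the flats of rank $2$ lines. The maximal cones of $Y$ are spanned by $e_i$ and $e_F$ for the lines $F$ and $i\in F$. We choose a linear form $\ell$, a line $G$ and a vector $v_0$ as follows.
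\begin{itemize}
\item If there are disjoint lines $F$ and $G$, choose two elements $0,1\in F$ and set $\ell=a_0-a_1$ and $v_0=e_F$.
\item Otherwise $M$ is a projective plane. Choose three independent elements $0,1,2$ and a line $G$ containing none of them. Let $F$ be the line through $0$ and $1$, and set $\ell=a_0+a_2-2a_1$ and $v_0=e_F+e_0$.
\end{itemize}
Consider the level set $Y\cap\{\ell=1\}$. In the first case it meets the rays of $e_0$ and of the lines through $0$ other than $F$. In the second case it meets the rays of $e_0$, of $e_2$, and of the lines through $0$ or $2$ that do not contain $1$. In both cases it is a tree, and hence the image of a rational curve $C'$. Its degree $\Theta$ consists of $v_0$, of vectors $e_j$, and in the second case of $e_{F'}+e_2$ for the line $F'$ through $1$ and $2$. We have $d(\Theta)=a_0(v_0)$, which is $1$ or $2$.

The form $\ell$ has the value $1$ on the generators of all these rays, so that the vertices of $C'$ are simple, with one exception. In the second case, the vertex on the ray of the line through $0$ and $2$ is a double cover with two branch points. By \cite{GMO}, local Hurwitz numbers are moduli data for target curves for which all vertices are good. By Lemma \ref{lem-global} (b) and Theorem \ref{thm-exist} they are the weights of our system, so this vertex has positive weight as well. The position of one vertex of $C'$ determines the others one after another, so the gluing conditions are transversal. Hence $C'$ spans a ray of positive weight in the one-dimensional fan $\mm Y\Theta$.

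By effectivity, the push-forward of $\mm Y{(\Theta,0)}$ along the evaluation at the contracted end is non-zero. It is thus a positive multiple of $Y$, and some curve $C$ in the support of $\mm Y\Theta$ passes through $e_G$.

Every linear form that vanishes on $\Theta$ and on $e_G$ vanishes on $C$. This applies to $\ell$, and in the first case also to $a_i-a_j$ for all $i,j\in F$. In the common zero set of these forms in $Y\setminus\{0\}$, the ray $\RR_{>0}v_0$ is a connected component. It contains the far part of the end $v_0$ of $C$, but not $e_G$. So $C$ has a vertex $V$ at the origin with an edge whose direction is a positive multiple of $v_0$. It follows that $d(\Sigma_V)=d(\Theta)$, so $\Sigma_V$ is obtained by merging ends. As in the proof of Theorem \ref{thm-exist}, the edge at $V$ that leads to $e_G$ then has a direction $v$ such that the support of $a(v)$ contains $G$.

Set $\Sigma=\Sigma_V$. Then $C_\Sigma$ is not proportional to $C_\Theta$, and $\mm Y\Sigma\ne0$ by the gluing axiom. Both $C_\Sigma$ and $C_\Theta$ lie in $\{\ell=0\}$, so they are disjoint from $C'$, whose recession fan is $C_\Theta$. Hence
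\[ C_\Sigma\cdot C_\Theta=C_\Theta\cdot C_\Theta=0 . \]
On any unimodular subdivision of $Y$, the intersection form on fan curves is non-degenerate with exactly one positive eigenvalue (\cite{AHK} and \cite[Theorem 1.6]{ADH}). We conclude that $C_\Sigma\cdot C_\Sigma<0$, contradicting Lemma \ref{lem-double}.
\end{proof}

\begin{theorem}\label{thm-positive}
For a smooth tropical variety $X$ the following are equivalent:
\begin{enumerate}
\item All local moduli spaces of $X$ are effective.
\item Every star of $X$ is the product of a smooth curve and a vector space.
\item All local moduli spaces of $X$ and all $\mm X\Sigma$ are tropical varieties, that is, they have non-negative integer weights.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (a). Suppose that (b) fails, so that some star $\BB(M)$ has $r\ge2$. The sets on which $M_x$ is constant subdivide $\BB(M)$ into a pure fan, and the lineality space of the star at $x$ is the span of the cone containing $x$ in its interior. This fan has a cone of codimension $2$, so $X$ has a star $Y$ with $r(Y)=2$. After splitting off $L(Y)$, Lemma \ref{lem-surface} shows that (a) fails.

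Now assume (b). Then $X$ admits no crossing, and all weights are integers by Theorem \ref{thm-dichotomy}. By uniqueness, the local moduli spaces are products of vector spaces and the spaces of \cite[Theorem 1.1]{GMO}. Their weights are products of Hurwitz numbers and lattice indices, so they are effective.

Finally, let $C$ be a curve in $X$. In $\calZ(C)$ we first glue along the edges $f$ with $r(X_f)=1$. Vertices joined by such edges have the same star $Y$, and together they form a curve in $Y$. By the gluing axiom the result is a product of stars of local moduli spaces, and hence effective. For the remaining edges $X_f$ is a vector space, and its diagonal is cut out by convex functions. So $\calZ(C)$ is effective.
\end{proof}

\appendix

\section{Localization along a translation}\label{sec-loc}

The following lemma is the tropical counterpart of the fact that an equivariant Chow class on a smooth projective variety with a torus action is determined by its restriction to the fixed locus \cite{Bri}. The coefficients may be rational or complex.

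\begin{lemma}\label{lem-loc}
Let $Y$ be a smooth fan, and let $w\ne0$ be an integer vector in $L(Y)$. On $Y$ and on its stars, let $I_w$ be the ideal of piecewise polynomials generated by the linear forms vanishing on $w$. Let $a$ be a homogeneous piecewise polynomial on $Y$. If $a_y\in I_w$ for all $y\in Y$ outside a finite union of linear subspaces not containing $w$, then $a\equiv0$.
\end{lemma}

\begin{proof}
By Remark \ref{rem-facts} (a) it suffices to show that $\deg(ab\cdot Y)=0$ for all $b$ of complementary degree. The product $ab$ satisfies the hypothesis as well, so we may assume that $a$ has degree $\dim Y$. Choose a unimodular subdivision on whose cones $a$ is polynomial, and a linear form $z$ with $z(w)=1$.

Call a cone $\tau$ \emph{fixed} if its span contains $w$. The hypothesis then applies to some interior point of $\tau$. The function $y_\tau=\prod_{\rho\in\tau}y_\rho$ vanishes on all cones not containing $\tau$, so extension by zero shows that $y_\tau a\in I_w$.

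The spectrum of the ring of complex piecewise polynomials on the subdivision consists of the tuples $(c_\rho)$ whose support is the set of rays of a cone $\tau$. Consider such a point at which the $y_{\tau'}$ for all fixed cones $\tau'$ vanish, and also all linear forms vanishing on $w$. Then $\tau$ is not fixed, and $\sum c_\rho u_\rho$ is a multiple of $w$. So this sum is zero, and $z$ vanishes at the point. By the Nullstellensatz, a power $z^j$ lies in the ideal generated by these functions. Hence $z^ja\in I_w$.

On $\RR^j$ let $\mu(s)=\max(0,s_1,\dots,s_j)$, so that $\mu^j\cdot\RR^j$ is the origin with weight $1$. Pull back along the piecewise linear map
\[ \pi:Y\times\RR^j\to Y,\qquad(y,s)\mapsto y+\mu(s)\,w . \]
The linear forms vanishing on $w$ stay linear, so $\pi^*(z^ja)\equiv0$. On the other hand $\pi^*z=z+\mu\equiv\mu$. We conclude that
\[ 0=\deg\big(\pi^*a\cdot\mu^j\cdot(Y\times\RR^j)\big)=\deg(a\cdot Y). \qedhere \]
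\end{proof}

\begin{thebibliography}{BEST23}

\bibitem[ADH23]{ADH} F.~Ardila, G.~Denham, and J.~Huh, \emph{Lagrangian geometry of matroids}, J. Amer. Math. Soc. \textbf{36} (2023).

\bibitem[AHK18]{AHK} K.~Adiprasito, J.~Huh, and E.~Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. \textbf{188} (2018).

\bibitem[AR10]{AR} L.~Allermann and J.~Rau, \emph{First steps in tropical intersection theory}, Math. Z. \textbf{264} (2010).

\bibitem[BEST23]{BEST} A.~Berget, C.~Eur, H.~Spink, and D.~Tseng, \emph{Tautological classes of matroids}, Invent. Math. \textbf{233} (2023), arXiv:2103.08021.

\bibitem[Bri97]{Bri} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997).

\bibitem[FH13]{FH} G.~Fran\c{c}ois and S.~Hampe, \emph{Universal families of rational tropical curves}, Canad. J. Math. \textbf{65} (2013), arXiv:1105.1674.

\bibitem[FR13]{FR} G.~Fran\c{c}ois and J.~Rau, \emph{The diagonal of tropical matroid varieties and cycle intersections}, Collect. Math. \textbf{64} (2013), arXiv:1012.3260.

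\bibitem[Fra13]{Fra} G.~Fran\c{c}ois, \emph{Cocycles on tropical varieties via piecewise polynomials}, Proc. Amer. Math. Soc. \textbf{141} (2013).

\bibitem[Gat02]{Gat} A.~Gathmann, \emph{Absolute and relative Gromov--Witten invariants of very ample hypersurfaces}, Duke Math. J. \textbf{115} (2002).

\bibitem[GKM09]{GKM} A.~Gathmann, M.~Kerber, and H.~Markwig, \emph{Tropical fans and the moduli spaces of tropical curves}, Compos. Math. \textbf{145} (2009).

\bibitem[GMO17]{GMO} A.~Gathmann, H.~Markwig, and D.~Ochse, \emph{Tropical moduli spaces of stable maps to a curve}, arXiv:1705.08308.

\bibitem[GO17]{GO} A.~Gathmann and D.~Ochse, \emph{Moduli spaces of curves in tropical varieties}, arXiv:1705.07626.

\bibitem[GPS10]{GPS} M.~Gross, R.~Pandharipande, and B.~Siebert, \emph{The tropical vertex}, Duke Math. J. \textbf{153} (2010).

\bibitem[GS21]{GS} A.~Gross and F.~Shokrieh, \emph{Cycles, cocycles, and duality on tropical manifolds}, Proc. Amer. Math. Soc. \textbf{149} (2021), arXiv:1910.04805.

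\bibitem[GT14]{GT} A.~Givental and V.~Tonita, \emph{The Hirzebruch--Riemann--Roch theorem in true genus-0 quantum K-theory}, in: Symplectic, Poisson, and noncommutative geometry, MSRI Publ. \textbf{62} (2014).

\bibitem[HK12]{HK} J.~Huh and E.~Katz, \emph{Log-concavity of characteristic polynomials and the Bergman fan of matroids}, Math. Ann. \textbf{354} (2012).

\bibitem[Kaw79]{Kaw} T.~Kawasaki, \emph{The Riemann--Roch theorem for complex V-manifolds}, Osaka J. Math. \textbf{16} (1979).

\bibitem[KM94]{KM} M.~Kontsevich and Yu.~Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994).

\bibitem[Kon95]{Kon} M.~Kontsevich, \emph{Enumeration of rational curves via torus actions}, in: The moduli space of curves, Progr. Math. \textbf{129} (1995).

\bibitem[RU22]{RU} D.~Ranganathan and J.~Usatine, \emph{Gromov--Witten theory and invariants of matroids}, Selecta Math. \textbf{28} (2022), arXiv:2108.08806.

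\end{thebibliography}

\end{document}
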